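\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amssymb,amsmath}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\non}{\mathrm{non}\text{-}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\lra}{\longrightarrow}
\font\cyr=wncyr10 \newcommand{\Sha}{\hbox{\cyr X}}
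\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On the Brauer groups of fibrations under base change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective geometrically connected variety over a function field $K$ with an arbitrary field of constants. For every separable algebraic extension $L/K$, we decompose the unramified Brauer group of $X_L$ into a constant part, a Tate--Shafarevich group and an explicit subgroup of the geometric Brauer group. The error is killed by one integer independent of $L$, and torsion at the characteristic is included. This identifies the cokernel in Qin's generalization of the Artin--Grothendieck theorem. The exponent of that cokernel grows at most linearly with the ramification of $L/K$, and this rate is optimal.
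\end{abstract}

\section{Introduction}
We write $\Br(V)=H^2(V,\GG_m)$ for a regular noetherian scheme $V$.

By a theorem of Artin and Grothendieck \cite[\S4]{Gro}, the Brauer group of a fibered surface over a finite field agrees, up to finite groups, with the Tate--Shafarevich group of the Jacobian of its generic fiber. In higher relative dimension a third group appears. Let $k$ be a finitely generated field of characteristic $p\geq0$. Let $\CX\to C$ be a flat morphism of smooth geometrically connected $k$-varieties, where $C$ is a projective curve with function field $K$. Suppose that the generic fiber $X$ is smooth, projective and geometrically connected, with Picard variety $P$. Qin \cite[Thm.~1.1]{Qin} showed that
\begin{equation}\label{qin}
0\to\Sha(P_{Kk^s})^{G_k}\to\Br(\CX_{k^s})^{G_k}\to\Br(X_{K^s})^{G_K}\to0
\end{equation}
is exact up to finite groups on prime-to-$p$ parts. Earlier results over finite fields are due to Geisser \cite{Gei}. Ertl, Keller and Qin \cite{EKQ} treated bases of higher dimension. Li and Qin \cite{LQ} proved that, for projective $\CX$, the $p$-primary part of the cokernel has finite exponent.

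These results concern one fibration at a time, and \cite[Rem.~1.3]{Qin} asks for a description of the groups neglected in (\ref{qin}). In this paper we describe them, up to a single integer, for all separable base changes at once. We allow any field $k$, a base of any dimension and all primes. The sequence (\ref{qin}) turns out not to be uniformly exact under base change. It becomes so, and even splits, once its third term is corrected.

\subsection{Main results}
Let $k$ be any field. A \emph{place} of a finitely generated extension $F/k$ is the valuation of a prime divisor on a normal $k$-variety with function field $F$. The unramified Brauer group $\Br_\nr(F)$ is the intersection of the groups $\Br(\CO_v)$ over all places. It equals the Brauer group of any regular proper model of $F$. We write $\Br_\nr(X_F)$ for $\Br_\nr(F(X))$.

For an abelian variety $P/F$, let $\Sha(P)\subseteq H^1(F,P)$ consist of the classes that come, at every place $v$, from $H^1(\CO_v^h,\mathcal P^0)$. Here $\CO_v^h$ is the henselization and $\mathcal P^0$ is the identity component of the N\'eron model. For the function field of a curve over a finite or separably closed field these local groups vanish, so $\Sha(P)$ is the usual group. For infinite algebraic extensions of $F$, we define $\Br_\nr$ and $\Sha$ by direct limits. An \emph{inertia group} of $F$ is the inertia subgroup of $G_F$ at an extension of a place to $F^s$. We write $F^\ur$ for the field fixed by all inertia groups.

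\begin{thm}\label{main}
Let $k$ be a field and $K/k$ a finitely generated extension of positive transcendence degree. Let $X$ be a smooth projective geometrically connected variety over $K$, and put $P=\Pic^0_{X/K,\mathrm{red}}$. There exist a finite Galois extension $K_1/K$ and positive integers $N,N_0$ with the following property. For every field $K\subseteq L\subseteq K^s$, with $L_0=L\cap K_1^\ur$, there is a homomorphism
$$\Phi_L:\Br_\nr(L)\oplus\Sha(P_L)\oplus\Br(X_{K^s})^{G_{L_0}}\lra\Br_\nr(X_L),$$
functorial in $L$, whose kernel and cokernel are killed by $N$. The image of $\Phi_L(\beta,\eta,b)$ in $\Br(X_{K^s})$ is $N_0b$.

If $K/k$ has transcendence degree $1$ and $X$ has a projective strictly semistable model at every place, one can take $K_1=K$.
\end{thm}

In particular, for all $L$ and all primes $\ell\nmid N$, the map $\Phi_L$ is an isomorphism on $\ell$-primary parts. The third summand involves $L_0$ in place of $L$. Thus, beyond $K_1$, ramified base change creates essentially no new transcendental unramified classes.

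Let $U(L)$ and $\Delta(L)$ be the image and the cokernel of
$$\Br_\nr(X_L)\lra\Br(X_{K^s})^{G_L}.$$
For $L/K$ finite separable, let $e(L/K)$ be the least $e\geq1$ such that $g^e\in G_L$ for every element $g$ of every inertia group of $K$. For a tame cover of curves, this is the least common multiple of the ramification indices.

\begin{thm}\label{sharp}
In the situation of Theorem \ref{main}, there is an integer $N'\geq1$ such that the following hold.
\begin{itemize}
\item[(a)] For all $L$, we have $N'U(L)\subseteq\Br(X_{K^s})^{G_{L_0}}$ and $N'\Br(X_{K^s})^{G_{L_0}}\subseteq U(L)$. So $\Delta(L)$ is $\Br(X_{K^s})^{G_L}/\Br(X_{K^s})^{G_{L_0}}$ up to groups killed by $N'$.
\item[(b)] For $L/K$ finite separable, $\Delta(L)$ is killed by $N'e(L/K)$.
\item[(c)] If every inertia group of $K$ acts on every $T_\ell\Br(X_{K^s})$ through a finite group, then $N'$ kills all $\Delta(L)$. Otherwise there are $\varepsilon>0$ and finite Galois extensions $L_j/K$ with $e(L_j/K)\to\infty$ such that the exponent of $\Delta(L_j)$ is at least $\varepsilon\,e(L_j/K)$.
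\end{itemize}
\end{thm}

\begin{rem}
To recover (\ref{qin}), take $L=Kk^s$. Then $L_0=L$ and $\Br_\nr(L)=0$. The map $\Phi_L$ is $G_k$-equivariant, so on invariants its kernel and cokernel are killed by $N^2$. Their prime-to-$p$ parts are of cofinite type \cite[\S2.3]{Qin}, hence finite. If $\CX$ is not proper, then $\Br(\CX_{k^s})^{G_k}/\Br_\nr(X_L)^{G_k}$ has finite prime-to-$p$ part, by \cite[Prop.~2.1]{Qin} applied to an alteration.

At the prime $p$, finite exponent cannot be improved to finiteness. For a constant supersingular abelian surface over $\FF_q(t)$, the group $\Br_\nr(X)$ is finite, while $\Br(X_{K^s})^{G_K}$ can be infinite \cite[\S5]{DAd}. We do not make $N$ explicit, and we do not treat the number field analogue of (\ref{qin}) proved in \cite{Qin2}.
\end{rem}

\subsection{Applications}
Over the projective line, the third summand does not depend on the cover.

\begin{cor}\label{line}
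Let $K=k(t)$, and suppose that $X$ has a projective strictly semistable model over $\mathbb P^1_k$. Let $L$ run through the finite separable extensions of $K$ in which $k$ is algebraically closed. Then Theorem \ref{main} holds with $L_0=K$. If moreover $k$ is finite and $X$ satisfies the Tate conjecture for divisors, then the maps $\Sha(P_L)\to\Br_\nr(X_L)$ have kernels and cokernels killed by one integer.
\end{cor}

In the next statement, the groups $\Br(X_{K^s})^{G_L}$ exhaust an infinite group, but the Brauer groups of the total spaces stay small.

\begin{cor}\label{k3}
Let $X$ be a K3 surface over the function field of a smooth projective complex curve $C$. Suppose that the local monodromy on $H^2$ has infinite order at some point of $C$. Let $C'\to C$ run through all connected finite covers, with arbitrary ramification, and let $\CX'$ be a smooth projective model of $X_{\mathbb C(C')}$. Then the groups $\Br(\CX')$ are finite of bounded order.
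\end{cor}

\begin{rem}
Brauer classes that appear after base change are also studied in connection with the Brauer--Manin obstruction, by Ambrosi, Newton and Pagano \cite{ANP} over number fields and by Lazda and Skorobogatov \cite{LS} over global function fields. They ask which places eventually carry a class with non-constant evaluation. Our question is which geometric classes can be unramified at all places.
\end{rem}

\subsection{Sketch of the proof of Theorem \ref{main}}
In \S2 we split off the geometrically trivial classes and compare them with $\Sha$. This uses the pull-back trick of Colliot-Th\'el\`ene and Skorobogatov \cite{CTS1}, as developed in \cite{Yua,Qin}, and a variant of Murre's Picard projector \cite{Mur}. Two assertions remain.

The first is that, for $L\subseteq K^\ur$, a fixed multiple of every $G_L$-invariant class is unramified. This is a local invariant cycle theorem. Away from $p$ it rests on the argument of Rapoport and Zink \cite{RZ}, whose torsion version was studied by K.~Ito \cite{ItoK}. At $p$ it rests on the full faithfulness theorems of de Jong \cite{deJ2} and Kedlaya \cite{Ked}, and on Deligne's splitting argument \cite{Del1}.

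The second assertion is the main new point: over a finite extension $K_1$, every inertia group acts trivially on a multiple of $U=\bigcup_LU(L)$. Away from $p$, we show that $U$ has weights $\leq0$ at every place. Since $U$ is a global Galois module, a determinant argument like that of Faltings \cite{Fal} forces all these weights to be $0$. This leaves no room for monodromy. At $p$, the crystalline periods of $U$ are both integral and separable, and a finiteness argument of Fontaine \cite{Fon} shows that they are unramified.

\subsection*{Notations}
The characteristic is $p\geq0$. For a field $F$, we write $F^s\subseteq\bar F$ for separable and algebraic closures and $G_F$ for the absolute Galois group. Cohomology is \'etale unless stated otherwise. For a torsion group $A$, we write $A(\ell)$, $A(\non p)$ and $A_\dv$ for its $\ell$-primary, prime-to-$p$ and maximal divisible subgroups. We put $T_\ell A=\varprojlim A[\ell^n]$ and $V_\ell A=T_\ell A\otimes\QQ$.

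The image of $\alpha\in\Br(X_L)$ in $\Br(X_{L^s})$ is $\bar\alpha$, and $\Br_1(X_L)$ is the kernel of $\alpha\mapsto\bar\alpha$. We put $B=\Br(X_{K^s})$ and $d=\dim X$, and $b_2$ is the second Betti number of $X$. A group, or a family of groups, is \emph{bounded} if it is killed by one positive integer. The letter $c$ denotes a positive integer independent of the varying data. Its value may change from one use to the next.

\section{Preliminary results}
\subsection{Unramified and geometric Brauer groups}
Places and $\Br_\nr$ can be defined in the same way with $k$ replaced by an excellent discrete valuation ring, using normal schemes of finite type over it. For a henselian discretely valued field $E$ with excellent valuation ring $\CO_E$, the group $\Br_\nr(X_E)$ is always formed relative to $\CO_E$. We write $\breve E$ for the completion of the maximal unramified extension $E^{sh}$. Parts (a) and (b) below hold over both kinds of base.

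\begin{lem}\label{nr}
\begin{itemize}
\item[(a)] If $V$ is a regular proper model of $F$, then $\Br_\nr(F)=\Br(V)$. Restriction and corestriction preserve unramified classes.
\item[(b)] Let $V$ be a smooth integral variety over a field finitely generated over the base. The value of an unramified class at any point of $V$ is unramified.
\item[(c)] Let $L/K$ be finite, and let $E$ be the henselization or the completion of $L$ at a place $v$. A class in $\Br(X_L)$ is unramified at all places above $v$ if and only if it maps into $\Br_\nr(X_E)$. It then maps into $\Br_\nr(X_{\breve E})$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The first assertion follows from purity \cite{Ces}. Places are the discrete valuations over the base whose residue fields have the largest possible transcendence degree. So a place restricts on a subfield to a place or to the trivial valuation. For corestriction, use the norm from the integral closure of the valuation ring, which is finite free by excellence \cite[\S3.8]{CTS2}.

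(b) Using a regular system of parameters, it suffices to specialize an unramified class $\alpha$ from a field $F$ to the residue field $F_1$ of a prime divisor. Let $w$ be a place of $F_1$, and let $A\subset F$ be the composite valuation ring of rank two. By the dimension formula, $A$ dominates a two-dimensional normal local ring with fraction field $F$, essentially of finite type over the base. This ring has a resolution of singularities \cite{Lip}. Its prime divisors are places, so $\alpha$ extends to it. By properness $\alpha$ extends to $A$, and its specialization lies in $\Br(\CO_w)$.

(c) The field $L(X)$ is dense in $E(X)$ for every discrete valuation extending $v$. So the places of the two fields above $v$ correspond and have the same completions. Whether a Brauer class extends to a discrete valuation ring can be tested on the completion. The same argument compares $E^{sh}$ with $\breve E$.
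\end{proof}

\begin{lem}\label{structure}
For an algebraically closed field $\Omega\supseteq K^s$, the kernel of $B\to\Br(X_\Omega)$ is bounded. For every prime $\ell$ and every subgroup $A\subseteq B(\ell)$, some multiple $cA$ is divisible of corank at most $b_2$. The group $B/B_\dv$ is bounded.
\end{lem}
\begin{proof}
The kernel is that of $B\to\Br(X_{\bar K})$ \cite[Prop.~5.2.2]{CTS2}. By the flat Leray spectral sequence it comes from $H^1_{\mathrm{fppf}}(K^s,\Pic_{X/K})$, which is killed by the order of $\Pic^0_{X/K}/P$ (cf.\ \cite[\S2]{LQ}). The group $\Br(X_{\bar K})(\ell)$ is the sum of a bounded group and a divisible group of corank at most $b_2$; see \cite[Prop.~5.2.9]{CTS2} and \cite[II, \S5]{Ill}. It is divisible for almost all $\ell$ by Gabber's theorem that the $\ZZ_\ell$-cohomology of a smooth projective variety is torsion free for almost all $\ell$ \cite{Gab}. The assertions follow.
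\end{proof}

\subsection{The pull-back trick}
In this subsection $K$ may be any infinite field, and $d\geq1$. Choose finitely many smooth complete intersection curves in $X_{K^s}$ whose degrees detect $\NS(X_{K^s})\otimes\QQ$. They exist by the Bertini and Hodge index theorems. Define them, with a rational base point on each, over a finite Galois extension of $K$. Their disjoint union is a smooth projective $K$-curve $i:Z\to X$. Put $J=\Pic^0_{Z/K}$.

The map $i^*:P\to J$ has finite kernel, so there is $u:J\to P$ with $ui^*=m\geq1$. After multiplying $u$ by an integer, it is induced by a line bundle on $X\times Z$. Twist this bundle by a sufficiently ample external product, which does not change $u$. Vanishing on a component of a geometric fiber $\{x\}\times Z$ then imposes more than $d$ conditions on its sections. So a general section defines a divisor $D$ that is finite flat over $X$, of some degree $a\geq1$.

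Pull-back to $D$ followed by the norm gives maps $D^*:H^j(Z_L,\GG_m)\to H^j(X_L,\GG_m)$. They are compatible with the Hochschild--Serre spectral sequences, and they induce $u$ on $J$. By Lemma \ref{nr}, both $i^*$ and $D^*$ preserve unramified classes. Let $\delta$ be the degree of a separable closed point of $X$.

\begin{prop}\label{tau}
\begin{itemize}
\item[(a)] There are an integer $n_0\geq1$ and endomorphisms $\tau$ of $\Br(X_L)$, functorial in the arbitrary extension field $L/K$, such that $\tau(\Br_1(X_L))=0$ and $\overline{\tau\alpha}=n_0\bar\alpha$. They preserve unramified classes.
\item[(b)] The cokernels of $\Br(X_L)\to B^{G_L}$, for $K\subseteq L\subseteq K^s$, are bounded.
\end{itemize}
\end{prop}
\begin{proof}
(a) The group $\NS(X_{\bar K})$ is finitely generated and $G_K$ acts on it through a finite group. So one integer $c_1$ kills $H^1(L,\NS(X_{L^s}))$ for all $L$. Hence, for $\alpha\in\Br_1(X_L)$, the class of $c_1\alpha$ in $H^1(L,\Pic(X_{L^s}))$ comes from $H^1(L,P)$. The operator $\gamma=D^*i^*$ acts by $m$ on such classes and by $a$ on the image of $\Br(L)$. It kills $\Br(X_{L^s})$, since $\Br(Z_{L^s})=0$ \cite[Cor.~5.8]{Gro}. Take $\tau=c_1(\gamma-a)(\gamma-m)$ and $n_0=c_1am$.

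(b) The endomorphism $m-D^*i^*$ of $\Pic(X_{K^s})$ factors through the projection to $\NS(X_{K^s})$. By Maschke's theorem, a multiple of this projection factors equivariantly through $i^*:\Pic(X_{K^s})\to\Pic(Z_{K^s})$. So a multiple of the identity does too, and the kernel of $i^*$ on $H^2(L,\Pic(X_{K^s}))$ is bounded. This kernel contains the image of the differential $d_2$ on $B^{G_L}$, because $\Br(Z_{K^s})=0$. The image of $d_3$ is killed by $\delta$, as is the kernel of $H^3(L,\GG_m)\to H^3(X_L,\GG_m)$.
\end{proof}

\subsection{The Tate--Shafarevich group}
\begin{prop}\label{sha}
For $L/K$ finite separable, there are functorial maps
$$\Br_\nr(L)\oplus\Sha(P_L)\lra\Br_\nr(X_L)\cap\Br_1(X_L)$$
with bounded kernels and cokernels.
\end{prop}
\begin{proof}
We have $H^1(L,\Pic(Z_{K^s}))=H^1(L,J)$. The resulting map $\xi_Z:\Br(Z_L)\to H^1(L,J)$ has a section $\theta_Z$, whose image consists of the classes vanishing at the base points. We claim that $\theta_Z(\eta)$ is unramified if and only if $\eta\in\Sha(J_L)$. N\'eron models and their identity components commute with Weil restriction. So by Shapiro's lemma we may suppose, for this claim, that $Z_L$ is one geometrically connected pointed curve.

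Let $v$ be a place of $L$ with residue field $\kappa$, and let $f:\CZ\to\Spec\CO_v^h$ be a regular proper model. It has a section, and $R^2f_*\GG_m=0$ \cite[Cor.~3.2]{Gro}. So the classes in $\Br(\CZ)$ vanishing on the section form the group $H^1(G_\kappa,\Pic(\CZ_{\CO_v^{sh}}))$. By Raynaud's theorem \cite[9.5/4]{BLR}, the line bundles of degree zero on every component of the special fiber form the group $\mathcal J^0(\CO_v^{sh})$. The quotient by this subgroup is the sum of the groups of degrees on the components. It is a permutation module, so its $H^1$ vanishes. Thus $\theta_Z(\eta)$ extends to $\CZ$ exactly when $\eta$ comes from $H^1(\CO_v^h,\mathcal J^0)$. This proves the claim. Subtracting the values at the base points also gives $\xi_Z(\Br_\nr(Z_L))\subseteq\Sha(J_L)$.

Now put
$$\theta=D^*\theta_Zi^*:H^1(L,P)\to\Br_1(X_L),\qquad \xi=u\,\xi_Zi^*:\Br_1(X_L)\to H^1(L,P).$$
Then $\theta$ maps $\Sha(P_L)$ to unramified classes, and $\xi$ maps unramified classes to $\Sha(P_L)$. Moreover $\xi\theta=m^2$, the map $\xi$ kills constant classes, and $c_1(m^2-\theta\xi)$ takes values in constant classes. If $\beta\in\Br(L)$ becomes zero (resp.\ unramified) on $X_L$, then $\delta\beta$ is zero (resp.\ unramified), by evaluation and corestriction. So $(\beta,\eta)\mapsto\beta+\theta(\eta)$ has the required property.
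\end{proof}

If $d\leq1$, then $B=0$ and Theorems \ref{main} and \ref{sharp} follow. From now on $d\geq2$.

\section{Local results}
In this section $\CO$ is an excellent henselian discrete valuation ring containing a field. It has fraction field $E$, residue field $\kappa$, uniformizer $t$ and inertia group $I$. Let $\CX/\CO$ be projective and strictly semistable, that is, locally \'etale over $\CO[x_0,\dots,x_d]/(x_0\cdots x_r-t)$. Write $X$ for its generic fiber, $Y=\bigcup Y_i$ for its special fiber, and $Y^{(r)}$ for the disjoint union of the $(r+1)$-fold intersections of the $Y_i$.

We assume that $X$ and all components of the $Y^{(r)}$ are geometrically connected, and we then call $\CX$ \emph{semistable}. If $E$ is complete, every smooth projective integral $E$-variety has an alteration with a semistable model over a finite extension of $E$ \cite[Thm.~6.5]{deJ1}.

Let $\CM$ be the direct image of $\GG_m$ under $X\to\CX$. The sequence
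$$0\to\GG_m\to\CM\to\textstyle\bigoplus_i\ZZ_{Y_i}\to0$$
attaches \emph{residues} $r_i$ to cohomology classes of $\CM$ or $\CM/n$. Let $Z\subseteq Y_j$ be a smooth subvariety transversal to the other strata. The rule $f\mapsto(ft^{-\operatorname{ord}_{Y_j}f})|_Z$ maps $\CM$ to the sheaf of functions on $Z$ invertible outside the divisors $Z\cap Y_i$, $i\neq j$. Hence
\begin{equation}\label{special}
\text{the classes }(r_i-r_j)|_{Z\cap Y_i}\text{ are the residues of a class on }Z.
\end{equation}

\subsection{The prime-to-$p$ part}
\begin{lem}\label{positive}
Let $Y$ be a projective surface with simple normal crossings over an algebraically closed field. For $r=1,2$, let $\rho:H^{2-r}(Y^{(r-1)})\to H^{2-r}(Y^{(r)})$ be the \v Cech differential. With coefficients $\ZZ/n$, $p\nmid n$, the groups $\im\rho\cap(\im\rho)^\perp$ are bounded independently of $n$. For $r=1$ and rational crystalline cohomology, this intersection is zero.
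\end{lem}
\begin{proof}
For $r=2$, the map $\rho$ is the reduction of an integer matrix, and the pairing is the standard one. By positivity, $\rho$ factors over $\QQ$ through $\rho^t\rho$, which gives the claim.

For $r=1$, let $J_1$ be the image of $\prod\Pic^0_{Y_i,\mathrm{red}}$ in the Jacobian of $Y^{(1)}$. Up to a twist and bounded groups, $\im\rho$ is $J_1[n]$. In the crystalline case it is the rational Dieudonn\'e module of $J_1$. The pairing on it comes from the restriction of the principal polarization to $J_1$, which is an isogeny.
\end{proof}

Suppose that $\kappa$ is finitely generated, and let $T$ be a normal model of $\kappa$ of finite type over $\ZZ$. A \emph{Frobenius element} is an element $\phi\in G_E$ that fixes a closed point of the normalization of $T$ in $\kappa^s$ and acts on its residue field by $x\mapsto x^{1/q}$, with $q>1$. A torsion $G_E$-module has \emph{weights in} $\Sigma\subseteq\ZZ$ if the following holds after shrinking $T$: for each Frobenius element, the prime-to-$q$ part is killed by $Q(\phi)$ for some nonzero integer polynomial $Q$ whose roots are Weil $q$-numbers with weights in $\Sigma$.

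This property passes to subquotients and extensions, and it can be checked over a finite extension of $E$. Bounded modules have weights in every set. Conversely, a module of prime-to-$p$ torsion with weights in two disjoint sets is bounded. To see this, take a resultant; if $p=0$, use two Frobenius elements of different residue characteristics.

Put $\Lambda=(\QQ/\ZZ)(\non p)$. By the Weil conjectures and \cite{Gab}, $H^j(V_{\kappa^s},\Lambda)$ has weight $j$ for every smooth projective $V/\kappa$. Let $H=H^2(X_{E^s},\Lambda(1))$. Let $H_\pot\subseteq H$ be generated by the images of those elements of $H^2(X_{E'},\mu_n)$ whose Brauer classes lie in $\Br_\nr(X_{E'})$. Here $p\nmid n$, and $E'$ runs through all complete discretely valued extensions of $E$ with separably closed residue field.

\begin{prop}\label{weights}
If $\kappa$ is finitely generated, then $H^I$ and $H_\pot$ have weights $\leq0$.
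\end{prop}
\begin{proof}
After a finite unramified extension, Bertini's theorem gives a semistable complete intersection of relative dimension $2$ in $\CX$. By weak Lefschetz and Lemma \ref{nr}(b), we may therefore assume $d=2$. Cohomology of the special fiber is taken over $\kappa^s$.

Consider the weight spectral sequence with coefficients $\ZZ/n$ (\cite{RZ}, \cite[\S2]{Sai}):
$$E_1^{a,b}=\bigoplus_{i\geq\max(0,-a)}H^{b-2i}(Y^{(a+2i)})(-i)\Rightarrow H^{a+b}(X_{E^s}).$$
For $r=1,2$ we have $E_2^{-r,2+r}=(\im\rho)^\perp(-r)$ and $E_2^{r,2-r}=\operatorname{coker}\rho$. If $g\in I$ generates the tame inertia, then $(g-1)^r$ induces the natural map from the first group to the second. Its kernel is bounded by Lemma \ref{positive}.

Pass to the coefficients $\Lambda$. Since $E_1^{a,b}$ has weight $b$, all differentials after $d_1$ have bounded image. So $(g-1)^r:E_\infty^{-r,2+r}\to E_\infty^{r,2-r}$ has bounded kernel. Apply this with $r=2$ and then with $r=1$. It follows that a multiple of $H^2(X_{E^s},\Lambda)^I$ lies in the step of the filtration with weights $\leq2$. This proves the assertion on $H^I$.

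Next let $x\in H^2(X_{E'},\mu_n)$ have unramified Brauer class. Then $x$ extends to every regular model of finite type of an open subset of $X_{E'}$, since Brauer classes of this kind and line bundles both do. Work on $\CX\otimes\CO_{E'}$; this does not change the cohomology of the nearby cycles $R\Psi\mu_n$. Let $\bar x$ be the image of $x$ in $H^2(Y,\tau_{\geq1}R\Psi\mu_n)$. We claim that $\bar x$ restricts to zero at each point $y\in Y$.

Choose a chart with $x_0=\dots=x_r=0$ at $y$. We may assume $r\geq1$. Write $t=u\varpi^e$, where $u$ is a unit and $\varpi$ is a uniformizer of $E'$. Adjoin a variable $z$ with
$$zx_1\cdots x_r=\varpi,\qquad x_0=uz^e(x_1\cdots x_r)^{e-1}.$$
This gives a strictly semistable $\CO_{E'}$-scheme $\CX'$ over the chart, with the same generic fiber. The point $y'$ above $y$ with $z=0$ has the same residue field as $y$. At both points the stalk of $R^*\Psi(\ZZ/n)$ is the exterior algebra on the Kummer classes of $x_1,\dots,x_r$ \cite[\S1]{Sai}. So pull-back identifies the two complexes of nearby cycles on $y'=y$. As $x$ extends to $\CX'$, its restriction comes from $H^2(y,\mu_n)$. This proves the claim.

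It follows that $\bar x$ lies in the subgroup $H^1(Y,R^1\Psi\mu_n)$. There is an exact sequence \cite[\S1]{Sai}
$$0\to R^1\Psi\mu_n\to(\ZZ/n)_{Y^{(1)}}\to(\ZZ/n)_{Y^{(2)}}\to0.$$
The image of $\bar x$ in $H^1(Y^{(1)},\ZZ/n)$ vanishes at the generic points, so it is zero. Hence $\bar x$ comes from $H^0(Y^{(2)},\ZZ/n)$. Thus $H_\pot$ is an extension of a subquotient of $H^0(Y^{(2)},\Lambda)$ by a subquotient of $H^2(Y,\Lambda(1))$. The first group has weight $0$. The second has weights $\leq0$ by Mayer--Vietoris.
\end{proof}

\begin{cor}\label{tame}
If $\kappa$ is separably closed, the cokernel of $\Br(\CX)\to\Br(X_{E^s})^{I}$ has bounded prime-to-$p$ part.
\end{cor}
\begin{proof}
We show that the cokernel of $H^2(Y,\Lambda(1))=H^2(\CX,\Lambda(1))\to H^I$ is bounded. This is equivalent to the assertion, since a subgroup of finite index in $\NS(X_{E^s})$ comes from $\Pic(\CX)$. Indeed, $I$ acts on $\NS(X_{E^s})\otimes\QQ$ unipotently and through a finite group, hence trivially.

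We first reduce to a finitely generated residue field, as in \cite{ItoT}. By N\'eron desingularization, $\CX$ comes from a family with charts of the same form over a smooth $\FF[t]$-algebra, where $\FF$ is the prime field. The cohomology of the smooth fibers is tame along $t=0$, and that of the fibers over $t=0$ is lisse. By Abhyankar's lemma and proper base change, our map is therefore unchanged when $\CO$ is replaced by the strict henselization at a generic point of this divisor.

So let $\kappa$ be finitely generated, and consider $X_{E^{sh}}$. Let $Y_i^\circ$ be the complement in $Y_{i,\kappa^s}$ of the other components. Compose $\tau$ from Proposition \ref{tau} with the residue map
$$\Br(X_{E^{sh}})(\non p)\lra\textstyle\bigoplus_iH^1(Y_i^\circ,\Lambda).$$
The composite is $G_E$-equivariant. It kills $\Br_1$, so it factors through a subquotient of $H^I$, which has weights $\leq0$. The target has weights in $\{1,2\}$ by the Gysin sequence. So the image is bounded, and $c\tau\alpha$ extends to $\CX_{\CO^{sh}}$ for every $\alpha$ of order prime to $p$. Now apply Proposition \ref{tau}(b).
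\end{proof}

\subsection{The $p$-primary part}
In this subsection $p>0$ and $\CO=\kappa[[t]]$, with $\kappa$ separably closed. Let $\fS=C(\kappa)[[t]]$, where $C(\kappa)$ is a Cohen ring. Choose a Frobenius lift $\sigma$ preserving $C(\kappa)$, with $\sigma(t)=t^p$. It gives an embedding $\fS\to W(\bar\CO)$ with $t\mapsto[t]$, where $\bar\CO$ is the valuation ring of $\bar E$. Let $\CO_\CE$ be the $p$-adic completion of $\fS[1/t]$. Let $\CO_\CE^\ur\subset W(\bar E)$ be the completion of its maximal unramified extension, which has residue field $E^s$. Write $\CE$ and $\CE^\ur$ for the fraction fields.

We use four standard facts. By Popescu's theorem, $\fS/p^n$ is a filtered colimit of smooth $(\ZZ/p^n)[t]$-algebras. So results stated for schemes of finite type apply at each finite level.

\begin{itemize}
\item[(C1)] The log crystalline complex $\CC=R\Gamma((\CX,Y)/(\fS,t))$ is perfect and commutes with base change. Its Frobenius $\varphi:\sigma^*\CC\to\CC$ becomes an isomorphism after inverting $p$ (\cite[\S6]{Kat1}, \cite[\S2]{HK}). Put $M^j=H^j(\CC)[1/p]$ and $M=M^2$.

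\item[(C2)] Let $H^*_\abs$ be the rational log crystalline cohomology of $(\CX,Y)$ over $\ZZ_p$. Let $\Omega^i$ be the $p$-completed modules of absolute differentials of $\fS$ with logarithmic poles along $t$; they are flat over $\fS$. Filtering the de Rham complex of \cite[Thm.~6.4]{Kat1} by forms from the base gives a multiplicative, $\varphi$-equivariant spectral sequence
$$E_1^{i,j}=M^j\otimes_\fS\Omega^i\Rightarrow H^{i+j}_\abs,\qquad d_1=\nabla.$$

\item[(C3)] The map $d\log$ induces a surjection
$$H^1\bigl(R\varprojlim R\Gamma(\CX,\CM/p^n)\bigr)\otimes\QQ\lra(H^2_\abs)^{\varphi=p}.$$
Indeed, $H^*_\abs$ is computed by the pro-complex $W_\bullet\Omega^*_\CX(\log Y)$. On it $\varphi-p$ is invertible up to $p$ in degrees other than $1$. In degree $1$ it is $p(F-1)$, and $F-1$ is surjective with kernel $\CM/p^\bullet$ (\cite[I, 5.7.2]{Ill}, \cite[\S2]{LP}).

\item[(C4)] The space $\bar H=\QQ\otimes\varprojlim H^1(X_{\bar E},\GG_m/p^n)$ is an extension of $V_p\Br(X_{\bar E})$ by $\NS(X_{\bar E})\otimes\QQ_p$. The map $d\log$ identifies it with $(M\otimes_\fS W(\bar E))^{\varphi=p}$ \cite[II, \S5]{Ill}.
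\end{itemize}

The ring $\fS[1/p]$ is a principal ideal domain. A finitely generated torsion module over it that is isomorphic to its pull-back by $\sigma$ is zero. Indeed, choose a generator $f\in\fS\setminus p\fS$ of its Fitting ideal. Then $\sigma(f)/f$ is a unit of $\fS$, and reduction modulo $p$ shows that $f$ is a unit. In particular, each $M^j$ is free.

Let $h\in H^2_\abs$ be the class of an ample line bundle. For $j=0,1$, the map
\begin{equation}\label{HL}
h^{d-j}:M^j\lra M^{2d-j}
\end{equation}
is an isomorphism. This holds over $W(\bar E)[1/p]$ by hard Lefschetz, and the preceding observation applies to the cokernel.

Let $U_{\mathrm{loc}}\subseteq\Br(X_{E^s})$ be the union of the images of $\Br_\nr(X_{E'})$ over all finite separable extensions $E'/E$.

\begin{prop}\label{wildupper}
The group $G_E$ acts trivially on $V_pU_{\mathrm{loc}}$.
\end{prop}
\begin{proof}
By Lemma \ref{structure}, $V_pU_{\mathrm{loc}}$ embeds in $V_p\Br(X_{\bar E})$. Let $V\subseteq\bar H$ be its inverse image, of dimension $r$. Put
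$$\fS^\ur=\CO_\CE^\ur\cap W(\bar\CO).$$
We first show that every linear form on $M$ maps $V$ into $\fS^\ur[1/p]$.

The group $\NS(X_{E^s})$ has finite index in $\NS(X_{\bar E})$. So each element of $V$ has a multiple $x=(x_n)$ with the following property. For each $n$, the class $x_n$ comes from an element of $H^1(X_{E'},\GG_m/p^n)$ with unramified Brauer class, for some finite separable $E'/E$ depending on $n$. Since $E'/E$ is separable, $d\log x_n$ comes from $H^2(\CC\otimes^L\CO_\CE^\ur/p^n)$.

Choose a proper log \'etale modification $\pi:\CX'\to\CX\otimes\CO_{E'}$ with $\CX'$ regular. We have $R\pi_*\CO=\CO$ \cite[10.4, 11.3]{Kat2}, so $\pi$ does not change logarithmic de Rham cohomology. Give $W_n(\bar\CO)$ the log structure defined by the Teichm\"uller lift of a uniformizer of $E'$. Reduction modulo $p$ then shows that $\CC\otimes^LW_n(\bar\CO)$ computes the log crystalline cohomology of $\CX'\otimes\bar\CO$. Since $x_n$ extends to $\CX'$, the class $d\log x_n$ also comes from $H^2(\CC\otimes^LW_n(\bar\CO))$.

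A multiple $f$ of any linear form on $M$ is induced by a morphism $\CC\to\fS[-2]$. For every $n$, the reduction of $f(x)$ modulo $p^n$ lies in both $\CO_\CE^\ur/p^n$ and $W_n(\bar\CO)$. So $f(x)\in\fS^\ur$, as asserted.

Let $T\subset V$ be a $G_E$-stable lattice, and put $\mathfrak N=\Hom_{G_E}(T,\fS^\ur)$. We have $\fS^\ur/p\subseteq\CO_{E^s}$. So $\mathfrak N/p$ embeds in $\Hom_{G_E}(T/p,\CO_{E^s})$, which is a free $\CO$-module of rank $r$. Since $\mathfrak N$ is $p$-adically separated, it is generated by $r$ elements over $\fS$.

Let $M'\subseteq M$ be the annihilator of the kernel of $M^\vee\to\mathfrak N[1/p]$. It is a direct summand of rank at most $r$, and $V\subseteq M'\otimes\CE^\ur$. On the other hand, $\varphi=p$ on $V$ and $(\CE^\ur)^{\sigma=1}=\QQ_p$. So a basis of $V$ remains linearly independent over $\CE^\ur$. Therefore
$$M'\otimes\CE^\ur=V\otimes_{\QQ_p}\CE^\ur.$$
In particular, $M'$ is stable under $\varphi$. The determinant of $\varphi$ on $M'$ divides that on $M$, so it is a unit of $\fS[1/p]$.

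By Hilbert's Theorem 90, $T\otimes\CO_\CE^\ur$ descends to a lattice in $M'\otimes\CE$. Its intersection $\mathfrak M$ with $M'$ is a reflexive, hence free, $\fS$-lattice in $M'$. The operator $\varphi/p$ preserves $\mathfrak M$. Its determinant is a unit in both $\CO_\CE$ and $\fS[1/p]$, hence in $\fS$. As $\CO$ is strictly henselian, Lang's theorem and successive approximation give a basis of $\mathfrak M$ fixed by $\varphi/p$. This basis spans $(M'\otimes\CE^\ur)^{\varphi=p}=V$ over $\QQ_p$. So $V\subseteq M$, and $G_E$ acts trivially on it.
\end{proof}

\begin{prop}\label{wildlower}
The cokernel of $\Br(\CX)\to\Br(X_{E^s})^{G_E}$ has bounded $p$-primary part.
\end{prop}
\begin{proof}
By Lemma \ref{structure}, it suffices to prove surjectivity on $V_p$. Let $b\in V_p(\Br(X_{E^s})^{G_E})$. By Proposition \ref{tau}, the map $\Br(X)\to\Br(X_{E^s})^{G_E}$ has a section up to an integer: lift a fixed multiple and apply $\tau$. So $b$ comes from $V_p\Br(X)$, and hence from $\QQ\otimes\varprojlim H^1(X,\GG_m/p^n)$. The resulting crystalline class $x\in M\otimes\CE$ satisfies $\varphi x=px$ and $\nabla x=0$.

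\emph{Step 1: $x\in M$.} Extension of scalars of $(\varphi,\nabla)$-modules from the overconvergent subring of $\CO_\CE$ to $\CO_\CE$ is fully faithful \cite[Thm.~5.1]{Ked}. So, in a basis of $M$, the vector $x=\sum a_it^i$ has finite norm $|x|_\epsilon=\sup|a_i|\epsilon^i$ for some $\epsilon<1$. The matrix of $\varphi$ is invertible over $\fS[1/p]$. Hence
$$|x|_{\epsilon^p}=|\sigma x|_\epsilon\leq c|x|_\epsilon,$$
with $c$ independent of $\epsilon$. Iterating gives $|a_i|\epsilon^{ip^s}\leq c^s|x|_\epsilon$ for all $s$. This forces $a_i=0$ for $i<0$. The equation $\nabla x=0$ holds in $M\otimes\Omega^1$, since $\Omega^1/p^n$ has no $t$-torsion.

\emph{Step 2: $x$ lifts to $(H^2_\abs)^{\varphi=p}$.} By (\ref{HL}), we may subtract a $\QQ_p$-multiple of $h$ and assume $h^{d-1}x=0$. In (C2), multiplication by $h^{d-1}$ identifies the rows $1$ and $2d-1$ of $E_2$. Thus $d_2x=0$. By Hensel's lemma $\CX$ has a section, which splits off the bottom row. Thus $d_3x=0$ and $E_2^{1,1}=E_\infty^{1,1}$.

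Let $F^\bullet$ be the filtration on the abutment. For a lift $\tilde x$ of $x$, the class $h^{d-1}\tilde x$ lies in $F^1$. It has an image in
$$E_\infty^{1,2d-1}\subseteq E_2^{1,2d-1}\cong E_\infty^{1,1}.$$
So there is a lift with $h^{d-1}\tilde x\in F^2$, unique modulo $F^2H^2_\abs$. It is unique if we also require it to vanish on the section. The class $p^{-1}\varphi\tilde x$ satisfies the same conditions, so $\varphi\tilde x=p\tilde x$.

By (C3) and (C4), a multiple of $b$ therefore comes from a compatible system $\xi_n\in H^1(\CX,\CM/p^n)$. Let $r_i\in H^1(Y_i,\ZZ_p)$ be its residues.

\emph{Step 3: removing the residues.} Let $Z=\bigcup Z_i$ be a general complete intersection surface in $Y_{\bar\kappa}$. Regard $r=(r_i)$ as an element of the rational crystalline $H^1(Z^{(0)})$. By (\ref{special}) and the crystalline residue sequence, for each $j$ the Gysin images in $H^3(Z_j)$ of the classes $(r_i-r_j)|_{Z_i\cap Z_j}$ add up to zero. This says that $\rho(r)$ is orthogonal to $\im\rho$. So $\rho(r)=0$ by Lemma \ref{positive}. Restriction to an ample complete intersection curve is injective on $H^1(-,\ZZ_p)$. Hence $r_i=r_j$ on $Y_i\cap Y_j$.

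The remaining obstruction to gluing the $r_i$ is the differential $d_2$ of
$$E_1^{a,b}=H^b(Y^{(a)},\QQ_p)\Rightarrow H^{a+b}(Y,\QQ_p).$$
Define $Y$ and the components of its strata over a finitely generated field. Its Galois group acts trivially on $E_2^{2,0}$. The group $E_1^{0,1}$ is dual to the rational \'etale $p$-adic Tate module of $\prod\mathrm{Alb}(Y_i)$. Take a closed point of a model at which this abelian variety has good reduction and its generic $p$-rank. The Frobenius there has no eigenvalue $1$, since an abelian variety over a finite field has finitely many rational points. So $d_2:E_2^{0,1}\to E_2^{2,0}$ is zero.

After taking a multiple, the $r_i$ thus come from $\chi\in H^1(Y,\ZZ_p)=H^1(\CX,\ZZ_p)$. The classes $\xi_n-\chi\cup t$ have no residues, so they define an element of $T_p\Br(\CX)$. As $\chi\cup t$ vanishes over $\bar E$, this element maps to a nonzero multiple of $b$.
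\end{proof}

\subsection{Unramified extensions}
Now $\CO$ is complete with arbitrary residue field, and $E'$ runs through the finite unramified extensions of $E$.

\begin{lem}\label{constant}
There is $c$ such that every $\alpha\in\Br(X_{E'})$ that is unramified over $\breve E$ satisfies $c\alpha\in\Br(E')+\Br_\nr(X_{E'})$. If $\CX$ is smooth, one can take $c=1$.
\end{lem}
\begin{proof}
The class $\alpha$ extends to $\CX_{\CO^{sh}}$, so it is \'etale locally trivial on $\CX_{\CO_{E'}}$. By regularity, the first higher direct image of $\GG_m$ from the generic fiber vanishes. Hence $\alpha\in H^2(\CX_{\CO_{E'}},\CM)$. Its residues die over $\kappa^s$. So they are constants $r_i\in H^1(\kappa',\QQ/\ZZ)$, where $\kappa'$ is the residue field of $E'$.

Fix general complete intersection curves $Z_j\subseteq Y_j$ over $\kappa$, and put $n_{ij}=\deg(Z_j\cap Y_i)$ for $i\neq j$. By (\ref{special}) and the residue theorem on $Z_j$, applied over the perfect closure of $\kappa'$, we have
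$$\textstyle\sum_{i\neq j}n_{ij}(r_i-r_j)=0\quad\text{for all }j.$$
Here $n_{ij}>0$ whenever $Y_i$ meets $Y_j$, and $Y$ is connected. By the maximum principle, the only real solutions of this linear system are constant. So an integer $c$ depending only on the $n_{ij}$ kills all $r_i-r_j$. Then $c\alpha-cr_1\cup t$ has no residues.
\end{proof}

\begin{prop}\label{local}
Let $X/E$ be any smooth projective geometrically connected variety, and let $\tau$ be as in Proposition \ref{tau}.
\begin{itemize}
\item[(a)] There is $c$ such that $c\tau(\Br(X_{E'}))\subseteq\Br_\nr(X_{E'})$ for all $E'$.
\item[(b)] Suppose that $X$ has a smooth projective model. Let $\alpha\in\Br(X_{E'})$. If $p>0$, assume that the $p$-primary component of $\bar\alpha$ lies in a divisible subgroup of $\Br(X_{E^s})^I$. Then $\tau^2\alpha$ is unramified.
\end{itemize}
\end{prop}
\begin{proof}
(a) It suffices to prove that
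\begin{equation}\label{sum}
c\,\Br(X_{E'})\subseteq\Br_1(X_{E'})+\Br_\nr(X_{E'}).
\end{equation}
Corestriction from an alteration preserves both subgroups on the right. So we may assume that $X$ has a semistable model. For $\alpha\in\Br(X_{E'})$, Corollary \ref{tame} and Proposition \ref{wildlower} give $c\alpha\in\Br_1(X_{\breve E})+\Br_\nr(X_{\breve E})$. Thus $c\tau\alpha$ is unramified over $\breve E$. Since $n_0\alpha-\tau\alpha\in\Br_1(X_{E'})$, Lemma \ref{constant} gives (\ref{sum}).

(b) The image of $\Br_\nr(X_{\breve E})$ in the geometric Brauer group contains the prime-to-$p$ part, by smooth and proper base change. By Proposition \ref{wildlower}, it contains every divisible $p$-group of invariant classes. So it contains $\bar\alpha$, and $\tau\alpha$ is unramified over $\breve E$. Apply Lemma \ref{constant} with $c=1$, and then apply $\tau$ again.
\end{proof}

\section{Proof of the main theorem}
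We return to the setting of Theorem \ref{main}.

\subsection{Unramified base change}
\begin{prop}\label{lower}
The groups $\Delta(L)$ are bounded as $L$ runs through the finite subextensions of $K^\ur/K$.
\end{prop}
\begin{proof}
Spread $X$ out to a smooth projective family over a regular $k$-variety $S^\circ$ with function field $K$. By \cite[Thm.~4.1]{deJ1}, some finite extension $F$ of $K(X)$ has a regular projective model $V$. Consider the restrictions to $K$ of the valuations of the prime divisors of $V$. By generic flatness, all but finitely many of them are trivial or are prime divisors of $S^\circ$. Let $\Sigma$ be the finite set of remaining places.

Let $c_\Sigma$ be the product of the integers of Proposition \ref{local}(a) for the completions of $K$ at $\Sigma$. If $p>0$, use Lemma \ref{structure} to choose $c_0$ such that $c_0B^{G_{K^\ur}}(p)$ is divisible. If $p=0$, put $c_0=1$.

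For $\alpha\in\Br(X_L)$, put $\beta=c_0c_\Sigma\tau^2\alpha$. By Proposition \ref{local} and Lemma \ref{nr}(c), $\beta$ is unramified above $\Sigma$ and above every prime divisor of $S^\circ$. It is also unramified at the places trivial on $K$, since $X$ is proper.

The normalization $V_L$ of $V$ in $F\otimes_KL$ is \'etale over $V$ in codimension one, because $L\subseteq K^\ur$. By purity of the branch locus it is \'etale, hence regular. The pull-back of $\beta$ is unramified at every prime divisor of $V_L$, so it lies in $\Br(V_L)$. Corestriction gives $[F:K(X)]\beta\in\Br_\nr(X_L)$. As $\bar\beta$ is a fixed multiple of $\bar\alpha$, Proposition \ref{tau}(b) completes the proof.
\end{proof}

\subsection{The action of inertia}
\begin{lem}\label{unipotent}
Over some finite Galois extension of $K$, every inertia group acts unipotently on $H^2(X_{K^s},\QQ_\ell)$ for every $\ell\neq p$.
\end{lem}
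\begin{proof}
Fix $\ell_0\neq p$, and extend $K$ so that $G_K$ acts trivially modulo $\ell_0^2$ on a lattice in $H^2(X_{K^s},\QQ_{\ell_0})$. By the local monodromy theorem, the eigenvalues of an inertia element are roots of unity. For $\ell=\ell_0$ they are therefore all $1$. The trace is independent of $\ell$. This is \cite[Thm.~1.4]{LZ} if $p>0$, and follows from comparison with singular cohomology if $p=0$. Finally, a sum of $b_2$ roots of unity equals $b_2$ only if each of them is $1$.
\end{proof}

Let $U\subseteq B$ be the union of all the groups $U(L)$. It is stable under $G_K$.

\begin{prop}\label{upper}
There are a finite Galois extension $K_1/K$ and an integer $c$ such that every inertia group of $K_1$ acts trivially on $cU$. In the semistable case of Theorem \ref{main}, one can take $K_1=K$.
\end{prop}
\begin{proof}
We may treat $U(p)$ and $U(\non p)$ separately.

Suppose $p>0$, and let $v$ be a place of $K$. Choose a semistable alteration $X'$ of $X$ over a finite extension $E$ of the completed strict henselization at $v$. By Lemmas \ref{nr} and \ref{structure}, $V_pU$ embeds in the space $V_pU_{\mathrm{loc}}$ of $X'$. The image of $G_E$ in the inertia group at $v$ is open. So this inertia group acts on $T_pU$ through a finite group, by Proposition \ref{wildupper}. It acts trivially if $X$ itself is semistable at $v$.

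In general, choose $K_1$ such that $G_{K_1}$ acts trivially on $T_pU/p^2$. Its image in $\mathrm{GL}(T_pU)$ is torsion free, so all its inertia groups act trivially on $T_pU$. By Lemma \ref{structure}, they act trivially on a multiple of $U(p)$. It remains to treat $U(\non p)$.

\emph{Step 1: reductions.} Replacing $K$ by $K\bar k$ changes neither $B(\non p)$ nor the inertia groups, and it can only enlarge $U(\non p)$. So assume that $k$ is algebraically closed. After a finite separable extension, we may assume that the conclusion of Lemma \ref{unipotent} holds and that $K$ has a smooth projective model $S$ \cite[Thm.~4.1]{deJ1}. No extension is needed in the semistable case over a curve.

Put $H=H^2(X_{K^s},\Lambda(1))$, and let $A\subseteq H_\dv$ be the subgroup of classes mapping into $U$. The cokernel of $A\to U(\non p)$ is bounded by \cite{Gab}. Let $S^\circ\subseteq S$ be a dense open subset over which $X$ has a smooth projective model. It suffices to show that $A/A^{I}$ is bounded for an inertia group $I$ at each of the finitely many prime divisors $v$ outside $S^\circ$. Indeed, by purity $G_K$ then acts on some $cA$ through $\pi_1(S)$. Since $S$ is proper, every inertia group maps trivially to $\pi_1(S)$.

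Define $S$, $S^\circ$, the boundary divisors and the family over a finitely generated subfield $k_0\subseteq k$. Let $K_0=k_0(S)$. Then $G_{K_0}$ acts on $H$. Every element of $G_{K_0}$ extends to an automorphism of $K^s$ preserving $k$, and such automorphisms preserve $U$. So $A$ is stable under $G_{K_0}$.

Fix $v$, and take a semistable alteration over a finite extension of the completion of $K_0$ at $v$. Pull-back to it has bounded kernel on $H$, and it maps $A$ into $H_\pot$ by Lemma \ref{nr}. By Proposition \ref{weights}, $A$ has weights $\leq0$ at $v$.

\emph{Step 2: $A$ has weight $0$ at $v$.} Spread $S$ out to a smooth projective scheme $\CS$ with geometrically connected fibers over a regular finitely generated subring of $k_0$. We may assume that the smooth family extends over an open subset $\CS^\circ$ meeting every fiber. Shrink the model of the residue field at $v$ so that it maps to $\CS$. A Frobenius element $\phi$ then lies over a point $y\in\CS(\FF_q)$. Let $S_y/\FF_q$ be the fiber through $y$. After replacing $\phi$ by a power, there is a point $x\in S_y(\FF_q)$ lying in $\CS^\circ$.

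Let $\ell\nmid q$, and let $W$ be either $V_\ell A$ or $A[\ell]$. Since inertia acts unipotently, the character $\det W$ is unramified along the boundary. By purity it is a character of $\pi_1(\CS[1/\ell])$. The kernel of $\pi_1(S_y)^{\mathrm{ab}}\to G_{\FF_q}$ is finite \cite[Thm.~2]{KL}, say of order $m$. Hence
\begin{equation}\label{det}
\det(\phi\mid W)^m=\det(\mathrm{Frob}_x\mid W)^m.
\end{equation}

The prime-to-$q$ part of $A$ is killed by $Q_0(\phi)Q_1(\phi)$, where the roots of $Q_0$ have weight $0$ and those of $Q_1$ have negative weights. The eigenvalues of $\mathrm{Frob}_x$ on $H^2(X_{K^s},\QQ_\ell(1))$ have weight $0$ and do not depend on $\ell$. Suppose that $Q_1(\phi)$ is not injective on $W$. For $W=V_\ell A$, equation (\ref{det}) then reads
$$(\lambda_1\cdots\lambda_r)^m=(\mu_1\cdots\mu_r)^m,\qquad r\leq b_2,$$
where the $\lambda_i$ are roots of $Q_0Q_1$, at least one is a root of $Q_1$, and the $\mu_i$ are eigenvalues of $\mathrm{Frob}_x$. This is impossible, since the two sides have different weights. For $W=A[\ell]$ and large $\ell$, we get the same relation modulo a prime above $\ell$. There are only finitely many possible differences of the two sides, and all are nonzero. So this happens for only finitely many $\ell$.

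Consequently $Q_0(\phi)$ kills $A(\ell)_\dv$ for every $\ell\nmid q$, and it kills $A(\ell)$ for almost all $\ell$. So a multiple of $Q_0(\phi)$ kills the prime-to-$q$ part of $A$.

\emph{Step 3: the monodromy is bounded.} Define $A_0=0$ and $A_{j+1}/A_j=(A/A_j)^I$. By unipotence $A_{b_2}=A$. For $j\geq1$, the rule $a\mapsto(g\mapsto ga-a)$ gives an equivariant injection
$$A_{j+1}/A_j\lra\Hom(I,A_j/A_{j-1})=(A_j/A_{j-1})(-1).$$
The source has weight $0$ and the target has weight $2$, so the source is bounded. Hence $A/A^I=A/A_1$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $K_1$ be as in Proposition \ref{upper}, or any larger finite Galois extension of $K$. Then $\Gamma=G_{K_1^\ur}$ is normal in $G_K$. By passing to direct limits, it suffices to treat finite $L/K$. Proposition \ref{upper} gives
\begin{equation}\label{first}
cU(L)\subseteq B^{G_L}\cap B^\Gamma=B^{G_{L_0}}.
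\end{equation}
Apply Proposition \ref{lower} over $K_1$ to the field $L_0K_1$, and take the corestriction to $L_0$. Since $[L_0K_1:L_0]$ divides $[K_1:K]$, we get, after enlarging $c$,
\begin{equation}\label{second}
cB^{G_{L_0}}\subseteq U(L_0)\subseteq U(L).
\end{equation}

For $b\in B^{G_{L_0}}$, choose $\alpha\in\Br_\nr(X_L)$ with $\bar\alpha=cb$, and put $s(b)=\tau\alpha$. This does not depend on $\alpha$, because $\tau$ kills $\Br_1$. So $s$ is a homomorphism into $\Br_\nr(X_L)$, functorial in $L$. We have $\overline{s(b)}=N_0b$ with $N_0=cn_0$.

Let $\Phi_L$ be the sum of $s$ and the map of Proposition \ref{sha}. If $\Phi_L(\beta,\eta,b)=0$, then $N_0b=0$. So Proposition \ref{sha} bounds the kernel. For $\alpha\in\Br_\nr(X_L)$, the class $N_0c\alpha-s(c\bar\alpha)$ is defined by (\ref{first}). It is unramified and lies in $\Br_1(X_L)$. So Proposition \ref{sha} also bounds the cokernel. \qed

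\subsection{Proof of Theorem \ref{sharp}}
Part (a) is (\ref{first}) and (\ref{second}). Parts (b) and (c) do not mention $K_1$, so we may enlarge it. Write $T_\ell=T_\ell B$. Assume that $K_1$ satisfies Lemma \ref{unipotent}, and that $G_{K_1}$ acts trivially on $T_\ell/\ell^2$ for $\ell\leq b_2$ and for $\ell=p$.

(b) Let $g$ lie in an inertia group of $K_1$, and put $e=e(L/K)$. On $T_\ell$ we have
$$g^e-1=e(g-1)\sum_{j\geq0}\frac1{j+1}\binom{e-1}{j}(g-1)^j.$$
The sum is an automorphism of $T_\ell$, since either $g\equiv1\pmod{\ell^2}$, or $\ell>b_2$ and $(g-1)^{b_2}=0$. Hence $e(g-1)b=0$ for every $b\in(B_\dv)^{G_L}$. This shows that $e\,(B_\dv)^{G_L}\subseteq B^{G_{L_0}}$. Now use (\ref{second}) and Lemma \ref{structure}.

(c) In the first case, each $g$ as above has finite order on $T_\ell$, and it is unipotent or congruent to $1$ modulo $\ell^2$. So it acts trivially. Thus $B_\dv\subseteq B^\Gamma$, and (\ref{second}) bounds all $\Delta(L)$.

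In the second case, some $g\in\Gamma$ acts nontrivially on some $T_\ell$. Let $L_j$ be the Galois extension of $K$ cut out by $T_\ell/\ell^j$. Then $e(L_j/K)$ divides the exponent of $\mathrm{GL}(T_\ell/\ell^j)$, which is $O(\ell^j)$. Let $m_j$ be the exponent of $\Delta(L_j)$. Since $B_\dv[\ell^j]\subseteq B^{G_{L_j}}$, the inclusion (\ref{first}) gives
$$cm_j(g-1)T_\ell\subseteq\ell^jT_\ell.$$
So $m_j/\ell^j$ is bounded below by a positive constant. This gives the lower bound, and (b) shows that $e(L_j/K)\to\infty$. \qed

\section{Applications}
\subsection{Proof of Corollary \ref{line}}
We may take $K_1=K$. Since $\mathbb P^1_{k^s}$ is simply connected, $K^\ur=k^s(t)$, and so $L_0=K$. If $k$ is finite, then $\Br_\nr(L)=0$. The Tate conjecture for divisors on $X$ implies that $B^{G_K}$ has finite exponent \cite[Cor.~1.3]{LQ}. Theorem \ref{main} now gives the last assertion. \qed

\subsection{Proof of Corollary \ref{k3}}
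Put $L=\mathbb C(C')$, so that $\Br(\CX')=\Br_\nr(X_L)$. By Tsen's theorem, the kernel of $\Br(\CX')\to B$ embeds in $H^1(L,\NS(X_{K^s}))$. This group has order bounded independently of $L$, since $\NS(X_{K^s})$ is a lattice on which $G_K$ acts through a finite group. By (\ref{first}), it remains to show that $B^\Gamma$ is finite.

Spread $X$ out over an open curve with function field $K_1$. Let $T$ be the quotient of the local system $H^2(-,\ZZ(1))$ by the generic N\'eron--Severi lattice. Then $B=T\otimes\QQ/\ZZ$. Let $\Gamma_0$ be the normal subgroup of the topological fundamental group generated by the loops around the punctures. It suffices to show that $T_\QQ^{\Gamma_0}=0$.

The local system $T_\QQ$ is semisimple, and its isotypic components are variations of Hodge structure \cite[\S4.2]{Del2}. As $\Gamma_0$ is normal, $T_\QQ^{\Gamma_0}$ is a sum of such components. It is not all of $T_\QQ$, because some local monodromy has infinite order. At a very general point, $T_\QQ$ is the transcendental Hodge structure of a projective K3 surface, which is irreducible. Hence $T_\QQ^{\Gamma_0}=0$. \qed

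\end{document}
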